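# A SHORT PROOF OF THE LOCAL LIMIT THEOREM FOR FINITE AND INFINITE URN MODELS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the Hwang–Janson local limit theorem for the number of occupied urns, with the optimal error term and uniformly in all parameters. The key observation is that the probability generating function has no zeros in the half-plane $\Re y>1/2$. This reduces the theorem to two crude upper bounds.

## 1. Introduction

Throw $n$ balls independently into urns, choosing urn $j$ with probability $p_j$, and let $Z_n$ count the occupied urns. For equally likely urns, Rényi [19] showed that $Z_n$ is asymptotically normal as soon as its variance diverges. Quine and Robinson [18] treated finitely many urns with probabilities at most a constant times the average, while Karlin [13] and Dutko [8] treated a fixed infinite sequence $(p_j)$. Hwang and Janson [10] removed all restrictions: *the point probabilities of $Z_n$ differ from the matching normal density by at most $C/\mathrm{Var}(Z_n)$, where $C$ is an absolute constant.*

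Their proof is a two-dimensional saddle-point analysis, carried out once when the large $p_j$ hold most of the mass and again when the small ones do. Separate estimates then match the resulting parameters with the true mean and variance. Barbour [2] gave a probabilistic proof through Stein's method and a translated Poisson approximation theorem of Röllin. It also yields total variation bounds, but requires $n\ge n_0$, with $n_0$ depending on $(p_j)$. For general methods covering related models, see Barbour, Braunsteins and Ross [3], whose local bounds lose logarithmic factors, and Mirakhmedov [16], whose general local theorem leaves a Fourier integral to be estimated in each model.

We prove the full theorem by using the zeros of $\mathbb E(y^{Z_n})$. A short induction shows that they avoid the half-plane $\Re y>1/2$, so the cumulant generating function is analytic in a fixed disc. An upper bound on one exponential moment then bounds all its Taylor coefficients. This gives the local expansion of the characteristic function directly in terms of the exact mean and variance, which never have to be computed. Poissonization is needed only for upper bounds, where constant factors do not matter. There is no saddle-point expansion and no division into large and small urns.

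For equally likely urns the zeros are real, a fact exploited by Vatutin and Mikhailov [21]; in general they are not (Remark 5.1). We have not seen the half-plane statement in the literature, but its proof, which eliminates one variable at a time, follows the tradition of Asano [1] and Ruelle [20]; see also [5, 22]. Deriving normal approximation from a zero-free region is well established [6, 11, 14, 15], as is adding a bound on the characteristic function to obtain a local theorem [12, 14]. From [10] we take the idea of studying the occupied urns together with the balls that fall into an already occupied urn. No result of these papers is used in the proof.

Section 2 states the theorem and its three ingredients. These are established in Sections 3–5 and combined in Section 6.

*Notation.* All constants $C,C_1,c_1,\dots$, and those implied by $O$ and $\asymp$, are positive and absolute. We write $\|x\|$ for the distance from $x$ to $2\pi\mathbb Z$.

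## 2. Results

Let $X_1,X_2,\dots$ be independent with a common discrete distribution $F$. We label its atoms by positive integers and write $p_j:=\mathbb P(X_1=j)$. Let $Z_k$ be the number of distinct values among $X_1,\dots,X_k$. Fix $n\ge1$, and put $\mu:=\mathbb E(Z_n)$ and $\sigma^2:=\mathrm{Var}(Z_n)$.

THEOREM 2.1 (Hwang and Janson [10], Theorem 2.1). *For all $n$ and $F$ with $\sigma>0$,*

$$\sup_{x\in\mathbb R}\left|\mathbb P(Z_n=\lfloor\mu+x\sigma\rfloor)-\frac{e^{-x^2/2}}{\sqrt{2\pi}\,\sigma}\right|\le\frac{C}{\sigma^2}.\tag{2.1}$$

REMARK 2.1 (*Two reductions*). If $m=\lfloor\mu+x\sigma\rfloor$, then $|x-(m-\mu)/\sigma|\le1/\sigma$. Since $e^{-x^2/2}$ is Lipschitz, it suffices to prove

$$\mathbb P(Z_n=m)=\frac{e^{-(m-\mu)^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}+O(\sigma^{-2})\qquad(m\in\mathbb Z).\tag{2.2}$$

We may also assume that there are only finitely many urns $1,\dots,M$. Indeed, replace each $X_k$ by $\min(X_k,M)$. As $M\to\infty$, the resulting counts are bounded by $n$ and converge almost surely to $Z_n$. Their means, variances and point probabilities therefore converge, and (2.2) passes to the limit.

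For $\lambda\ge0$, define

$$a(\lambda):=e^{-\lambda}(1-e^{-\lambda}),\qquad b(\lambda):=\lambda-1+e^{-\lambda},$$

and let

$$A:=\sum_j a(np_j),\qquad B:=\sum_j b(np_j),\qquad D:=\min(A,B).$$

The following proposition contains everything that we need to know about the urn model.

PROPOSITION 2.2. *Suppose that the number of urns is finite. Then:*

(i) $\mathbb E(2^{|Z_n-\alpha|})\le C_1e^{2D}$ *for some real number $\alpha$;*

(ii) $|\mathbb E(e^{\mathrm i\varphi Z_n})|\le C_2e^{-c_1D\varphi^2}$ *for $-\pi\le\varphi\le\pi$;*

(iii) $\mathbb E(y^{Z_n})\ne0$ *for $\Re y>1/2$.*

For completeness we also deduce the version with explicit normalizing constants, which is Theorem 2.4 of [10].

COROLLARY 2.3. *Theorem 2.1 remains true with $\mu$ and $\sigma^2$ replaced by*

$$\mu_*:=\sum_j(1-e^{-np_j}),\qquad \sigma_*^2:=A-n\Big(\sum_jp_je^{-np_j}\Big)^2.$$

## 3. Poissonization

Let $N\sim\mathrm{Po}(n)$ be independent of $(X_k)$. By the central limit theorem and Stirling's formula,

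$$\mathbb P(N\le n)\ge c_2,\qquad\mathbb P(N\ge n)\ge c_2,\qquad\mathbb P(N=n)\ge c_2n^{-1/2}.\tag{3.1}$$

When $N$ balls are thrown, the urn counts $U_j\sim\mathrm{Po}(np_j)$ are independent. With $I_j:=\mathbf 1_{\{U_j\ge1\}}$ and $R_j:=U_j-I_j$, we have

$$Z_N=\sum_jI_j,\qquad N-Z_N=\sum_jR_j.\tag{3.2}$$

We write $U,I,R$ for these variables in a single urn with $U\sim\mathrm{Po}(\lambda)$. Note that $\mathrm{Var}(I)=a(\lambda)$ and $\mathbb E(R)=b(\lambda)$.

PROOF OF PROPOSITION 2.2(i). Since $e^x\le1+x+x^2$ for $|x|\le1$,

$$\mathbb E(2^{\pm(I-\mathbb EI)})\le1+a(\lambda)\le e^{a(\lambda)}.$$

Moreover,

$$\mathbb E(2^R)=e^{-\lambda}\big(1+\tfrac12(e^{2\lambda}-1)\big)=\cosh\lambda\le e^{2b(\lambda)},$$

where the last step follows by integrating $\tanh\lambda\le1-e^{-2\lambda}\le2(1-e^{-\lambda})=2b'(\lambda)$. Multiplying over the urns gives

$$\mathbb E(2^{\pm(Z_N-\mathbb EZ_N)})\le e^A,\qquad\mathbb E(2^{N-Z_N})\le e^{2B}.$$

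We return to $n$ balls by the usual monotonicity argument (cf. [17], Section 5.4). If $Y_k\ge0$ is monotone in $k$ and $(Y_k)$ is independent of $N$, then $\mathbb E(Y_N)\ge c_2\mathbb E(Y_n)$ by (3.1). Both $Z_k$ and $k-Z_k$ are nondecreasing, so this applies to $2^{\pm Z_k}$ and $2^{k-Z_k}$. Hence

$$\mathbb E(2^{|Z_n-\mathbb EZ_N|})\le2c_2^{-1}e^A,\qquad\mathbb E(2^{|Z_n-n|})\le c_2^{-1}e^{2B}.$$

Take $\alpha=\mathbb E(Z_N)$ if $A\le B$, and $\alpha=n$ otherwise. □

## 4. Estimates for the characteristic function

We begin with a bound for one urn that holds for every $\lambda$.

LEMMA 4.1. *For $\lambda\ge0$ and real $s,t$,*

$$|\mathbb E(e^{\mathrm i(sI+tR)})|\le\exp\big(-c_3(a(\lambda)\|s\|^2+b(\lambda)\|t\|^2)\big).$$

PROOF. Write $a=a(\lambda)$, $b=b(\lambda)$, $W:=e^{\mathrm i(sI+tR)}$ and $|\mathbb E(W)|=e^{-L}$. We may assume that $|s|,|t|\le\pi$ and $L<\infty$. We show that $bt^2$ and $as^2$ are both $O(L)$.

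Realize $U$ as the number of points in $[0,\lambda]$ of a Poisson process of rate 1 on $[0,\infty)$. Let $\tau$ be its first point and $T:=\max(\lambda-\tau,0)$. Then

$$\mathbb E(e^{-2T})=e^{-\lambda}+\int_0^\lambda e^{-x}e^{-2(\lambda-x)}\,dx=e^{-\lambda}\big(1+(1-e^{-\lambda})\big)\le e^{-b}.$$

Given $\tau$, the variable $I$ is constant and $R\sim\mathrm{Po}(T)$. With $\gamma:=\sin^2(t/2)\in[t^2/\pi^2,1]$, Jensen's inequality therefore gives

$$e^{-L}\le\mathbb E(e^{-2\gamma T})\le(\mathbb E(e^{-2T}))^\gamma\le e^{-b\gamma}.$$

Thus $bt^2\le\pi^2L$.

Next, let $(U',W')$ be an independent copy of $(U,W)$. Since $W=1$ when $U=0$, restricting to the events $\{U'=0<U\}$ and $\{U=0<U'\}$ shows that

$$2e^{-\lambda}\,\mathbb E|W-1|^2\le\mathbb E|W-W'|^2=2(1-e^{-2L})\le4L.$$

Also $R^2\le U(U-1)$, so

$$e^{-\lambda}\,\mathbb E(R^2)\le\lambda^2e^{-\lambda}=2\,\mathbb P(R=1)\le2b.$$

Since $|e^{\mathrm isI}-1|\le|W-1|+|t|R$, these two bounds yield

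$$a|e^{\mathrm is}-1|^2=e^{-\lambda}\,\mathbb E|e^{\mathrm isI}-1|^2\le4L+4bt^2\le4(1+\pi^2)L.$$

Finally, $|e^{\mathrm is}-1|\ge2|s|/\pi$. □

PROOF OF PROPOSITION 2.2(ii). We condition on $N=n$ by Fourier inversion, as in Bartlett [4] and Holst [9]:

$$\mathbb P(N=n)\,\mathbb E(e^{\mathrm i\varphi Z_n})=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mathrm in\theta}\,\mathbb E(e^{\mathrm i(\varphi Z_N+\theta N)})\,d\theta.\tag{4.1}$$

By (3.2), $\varphi Z_N+\theta N=\sum_j((\varphi+\theta)I_j+\theta R_j)$. Lemma 4.1 thus bounds the modulus of the integrand by $e^{-c_3q(\theta)}$, where

$$q(\theta):=A\|\varphi+\theta\|^2+B\|\theta\|^2\ge\tfrac12D\varphi^2;$$

the inequality holds because $|\varphi|\le\|\varphi+\theta\|+\|\theta\|$. Keeping only the term of $q$ with the larger coefficient, and using periodicity, we also have

$$\int_{-\pi}^\pi e^{-c_3q(\theta)/2}\,d\theta=O(\max(A,B)^{-1/2}).$$

Now $a+b$ vanishes at 0 and $(a+b)'=1-2a\ge1/2$, whence $A+B\ge n/2$. Splitting $e^{-c_3q}$ into two equal factors, we conclude that (4.1) is $O(n^{-1/2}e^{-c_3D\varphi^2/4})$. Divide by $\mathbb P(N=n)$ and use (3.1). □

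## 5. Zeros of the generating function

PROOF OF PROPOSITION 2.2(iii). Fix $y$ with $\Re y>1/2$, that is, $|1-y|<|y|$. Let $V_j$ be the number of the first $n$ balls that land in urn $j$. For $0\le k\le M$, define the polynomial

$$f_k(x_{k+1},\dots,x_M):=\mathbb E\Big(\prod_{j\le k}y^{\mathbf 1_{\{V_j\ge1\}}}\prod_{j>k}x_j^{V_j}\Big).$$

We claim that $f_k\ne0$ whenever all its arguments have positive real part. This is clear for $f_0=(\sum_jp_jx_j)^n$, and for the constant $f_M=\mathbb E(y^{Z_n})$ it is the desired conclusion.

Assume the claim for $k-1$, and fix $x_{k+1},\dots,x_M$ with positive real parts. The polynomial $h(x):=f_{k-1}(x,x_{k+1},\dots,x_M)$ has $h(1)\ne0$, and each of its zeros $\zeta$ satisfies $\Re\zeta\le0$, hence $|\zeta|\le|1-\zeta|$. Factoring $h$ gives $|h(0)|\le|h(1)|$.

For integers $v\ge0$ we have $y^{\mathbf 1_{\{v\ge1\}}}=y\cdot1^v+(1-y)\cdot0^v$, with $0^0=1$. Consequently,

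$$f_k(x_{k+1},\dots,x_M)=y\,h(1)+(1-y)\,h(0).$$

The first term has strictly larger modulus than the second, so the sum is nonzero. □

REMARK 5.1 (*Nonreal zeros*). Let $n=3$ and $p_1=1/3$, and spread the remaining mass evenly over a number of urns tending to infinity. Then $\mathbb E(y^{Z_3})\to y(1+6y+20y^2)/27$, which has nonreal zeros. So $Z_n$ is not in general distributed as a sum of independent indicators.

## 6. Proofs of Theorem 2.1 and Corollary 2.3

PROOF OF THEOREM 2.1. By Remark 2.1, it suffices to prove (2.2) for finitely many urns. Below, (i)–(iii) refer to Proposition 2.2.

*Cumulants.* If $|z|<\log2$, then $|1-e^{-z}|\le e^{|z|}-1<1$. Thus $|1-e^z|<|e^z|$, that is, $\Re e^z>1/2$. By (iii), there is an analytic logarithm

$$g(z):=\log\mathbb E(e^{z(Z_n-\alpha)})=\sum_{k\ge1}g_kz^k\qquad(|z|<\log2),$$

with $\alpha$ as in (i). Here $g_1=\mu-\alpha$ and $g_2=\sigma^2/2$. By (i), $\Re g\le K:=2D+\log C_1$ in this disc.

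We apply Carathéodory's classical argument [7]. The function $\theta\mapsto K-\Re g(e^{\mathrm i\theta}/2)$ is nonnegative and has mean $K$. So its $k$th Fourier coefficient, which equals $-2^{-k-1}g_k$ for $k\ge1$, has modulus at most $K$. Hence

$$|g_k|\le2^{k+1}K\qquad(k\ge1).\tag{6.1}$$

In particular, $\sigma^2=O(D+1)$. As (2.2) is trivial when $\sigma=O(1)$, we may assume that $D$ exceeds a large absolute constant. Then $K=O(D)$, $\sigma^2=O(D)$ and $\varphi_0:=D^{-1/3}\le1/4$.

*Local expansion.* Let $\chi(\varphi):=\mathbb E(e^{\mathrm i\varphi(Z_n-\mu)})$ for $|\varphi|\le\pi$, and $\chi(\varphi):=0$ otherwise. By (6.1),

$$\chi(\varphi)=\exp\big(-\tfrac12\sigma^2\varphi^2+O(D|\varphi|^3)\big)\qquad(|\varphi|\le1/4).\tag{6.2}$$

Comparing (6.2) with (ii) at $\varphi=\varphi_0$ gives $\sigma^2/2\ge c_1D-O(D^{2/3})$. Since $D$ is large,

$$\sigma^2\ge c_1D.\tag{6.3}$$

*Inversion.* For every real $\varphi$,

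$$\chi(\varphi)-e^{-\sigma^2\varphi^2/2}=O\big(D|\varphi|^3e^{-c_1D\varphi^2/2}\big).\tag{6.4}$$

Indeed, when $D|\varphi|^3\le1$ this follows from (6.2) and (6.3). When $D|\varphi|^3>1$, each term on the left satisfies the bound by itself, by (ii) and (6.3). Fourier inversion and (6.4) now give, for $m\in\mathbb Z$,

$$\begin{aligned}\mathbb P(Z_n=m)-\frac{e^{-(m-\mu)^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}&=\frac1{2\pi}\int_{-\infty}^\infty e^{-\mathrm i(m-\mu)\varphi}\big(\chi(\varphi)-e^{-\sigma^2\varphi^2/2}\big)\,d\varphi\\&=O(D^{-1})=O(\sigma^{-2}).\end{aligned}$$

This is (2.2). □

REMARK 6.1 (*All cumulants*). By (6.1), (6.3) and truncation, the $k$th cumulant of $Z_n$ is $O(2^kk!\,(\sigma^2+1))$, uniformly in $n$, $F$ and $k\ge2$.

PROOF OF COROLLARY 2.3. We first show that $\mu=\mu_*+O(1)$ and $\sigma^2=\sigma_*^2+O(1)$, by essentially the calculation in Section 4 of [10]. For $0\le r\le1$,

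$$0\le e^{-nr}-(1-r)^n\le\tfrac12nr^2e^{-(n-1)r}=O(\min(r,1/n)).$$

Taking $r=p_j$ and summing, we see that $\mu=\mu_*+O(1)$, and that the variances of the indicators $\mathbf 1_{\{V_j\ge1\}}$ add up to $A+O(1)$.

For $j\ne k$, put $r=p_j+p_k$. By the mean value theorem, the covariance of the two indicators is

$$(1-r)^n-(1-r+p_jp_k)^n=-np_jp_k\xi^{n-1}$$

for some $\xi\in[1-r,e^{-r}]$. Here $\xi^{n-1}$ lies between $(1-r)^n$ and $e^{-(n-1)r}$, both of which are $e^{-nr}+O(1/n)$. The covariance is therefore $-np_jp_ke^{-n(p_j+p_k)}+O(p_jp_k)$. Summing, and noting that $\sum_jnp_j^2e^{-2np_j}\le1$, we get $\sigma^2=\sigma_*^2+O(1)$.

The corollary is trivial when $\sigma_*=O(1)$. Otherwise $\sigma_*\asymp\sigma$, and changing the mean and variance by $O(1)$ changes the normal density in (2.2) by $O(\sigma^{-2})$. The integer part is handled as in Remark 2.1. □
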